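\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathcal T}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}

\title{The critical speed of a sexual population\\ in a shifting and fluctuating environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a sexually reproducing population, described by Fisher's infinitesimal model with segregational variance $\e^2/2$, whose fitness landscape fluctuates in time and shifts at speed $\e^2c$. We determine the speed above which it cannot persist. For periodic or almost periodic fluctuations and small $\e$, the threshold for $c$ is the largest slope of the averaged growth rate among the viable traits. The landscape may have any shape, and above the threshold the result covers initial distributions that are not concentrated. This proves the existence of the evolutionary tipping points predicted in the biological literature: when the steepest point of the landscape is viable, the population passes abruptly from a size of order one to extinction. We also obtain an upper bound on the speed which is valid for every $\e$. For Markovian fluctuations we show that the threshold is given by a max--min formula and no longer by the averaged landscape. The proofs rest on an exact form of the breeder's equation along ancestral lineages and on an $L^p$ bound for reproductive values. In an example, the fluctuations that help an asexual population to follow the shift are harmful to a sexual one.
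\end{abstract}

\section{Introduction}

\subsection{Model and motivations}

How fast can an environment change before a population fails to follow it, and how do fluctuations affect this speed? Figueroa Iglesias and Mirrahimi \cite{FM} answered these questions for an asexual population in a periodic environment. With a small mutational diffusion $\sigma$, their critical speed is asymptotic to $2\sqrt{\sigma\max\bar a}$, where $\bar a$ is the time-averaged growth rate, and the population size tends to zero continuously as this speed is approached.

Much of the biological theory that raised these questions concerns sexual populations \cite{LL,BL,LS}. In this article we answer them for the standard model of sexual reproduction of a quantitative trait:
\begin{equation}\label{model}
\begin{cases}
\p_t\widetilde n=\T[\widetilde n]-\big(m(t,x-\e^2ct)+\rho(t)\big)\widetilde n,& t>0,\ x\in\R,\\[2pt]
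\rho(t)=\int_\R\widetilde n(t,dx),\qquad \widetilde n(0)=n_0,
\end{cases}
\end{equation}
where
\[
\T[n](x)=\frac1{n(\R)}\iint\Gamma_\e\Big(x-\frac{y+y'}2\Big)n(dy)\,n(dy'),\qquad \Gamma_\e(x)=\frac{e^{-x^2/\e^2}}{\e\sqrt\pi}.
\]
Here $\widetilde n$ is the distribution of a trait $x$, and $\rho$ is the population size, which also measures competition. Births occur at rate one, and the trait of a child is Gaussian around the mean of its parents. This is Fisher's infinitesimal model \cite{BEV}. The mortality $m$ fluctuates through its first argument and is shifted at speed $\e^2c$, with $c>0$. We call $a=1-m$ the growth rate and write $a'=\p_xa$.

If the population were Gaussian with variance $\e^2$, its mean position $z$ in the moving frame would obey, after averaging,
\begin{equation}\label{lag}
\dot z=\e^2\big(\bar a'(z)-c\big).
\end{equation}
This suggests that the critical speed is set by the slope of $\bar a$. However, \eqref{lag} can only describe concentrated populations. A dispersed or multimodal population responds to selection much faster than \eqref{lag} allows, and strong selection can oppose the loss of variance. To prove that a speed is too high, one has to exclude all such behaviours. The tools of the asexual theory do not apply, because $\T$ is neither linear nor monotone.

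\subsection{Related works}

Critical speeds for reaction-diffusion equations in moving habitats go back to \cite{BDNZ}. There, as in \cite{FM}, they are given by a principal eigenvalue.

For sexual populations, the classical results \cite{LL,LS} assume a Gaussian distribution and a quadratic fitness. Keeping the Gaussian assumption, Osmond and Klausmeier \cite{OK} found that a fitness function which flattens away from the optimum produces an \emph{evolutionary tipping point}: a thriving population is lost after an arbitrarily small increase of the speed. The closest work to ours is that of Garnier et al.\ \cite{G+}. For \eqref{model} without fluctuations, they identified the scaling $\e^2c$ and the equilibria of \eqref{lag}, and they recovered the tipping points. Their analysis is a formal expansion of travelling equilibria.

The rigorous results that we know concern fixed environments. Concentrated steady states are studied in \cite{CGP,HM}, and the Cauchy problem for concentrated data in \cite{P,GHM}. See also \cite{R} for weak selection and \cite{FT} for $\e=0$. Global convergence is proved in \cite{CLP,CPS} for discrete generations and strongly convex selection. To our knowledge, no critical speed had been established for \eqref{model}, even without fluctuations.

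Our proof of persistence adapts the moment method of Guerand, Hillairet and Mirrahimi \cite{GHM}, see also \cite{FT}. The main contribution is the converse, which we obtain by studying the ancestors of the population. Ancestral lineages under a moving optimum were analysed for asexual populations in \cite{CHMT}, and reproductive values in pedigrees in \cite{BE}. Our basic identity is related to the classical representation of the score of a sum as a conditional expectation \cite{Bl}. The relevance of logarithmic derivatives for the operator $\T$ was shown in \cite{CPS}.

\subsection{Mathematical assumptions}

We assume that $a$ is measurable in $t$ and of class $C^2$ in $x$, and that
\begin{equation}\tag{H1}\label{H1}
a,\ a',\ a''\ \text{are bounded},\qquad m\ge m_0\quad\text{for some }m_0\in(0,1).
\end{equation}
Extreme traits are not viable: for some $\delta,R>0$,
\begin{equation}\tag{H2}\label{H2}
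a(t,x)\le-\delta\ \text{ for }|x|\ge R,\qquad \sup_t|a'(t,x)|\to0\ \text{ as }|x|\to\infty .
\end{equation}
Except in Theorems \ref{thm:all} and \ref{thm:random}, we assume that there is a function $\bar a$ with $\max\bar a>0$ such that
\begin{equation}\tag{H3}\label{H3}
\omega(L):=\sup_{t\ge0}\Big\|\frac1L\int_t^{t+L}a(s,\cdot)\,ds-\bar a\Big\|_{W^{1,\infty}}\to0\qquad\text{as }L\to\infty .
\end{equation}
This covers periodic and almost periodic fluctuations of any amplitude. Nothing is assumed on the number or the shape of the peaks of $\bar a$. The initial datum is a nonzero nonnegative measure such that
\begin{equation}\tag{H4}\label{H4}
\int e^{r|x|}\,n_0(dx)<\infty\qquad\text{for all }r>0 .
\end{equation}
We fix an even integer $k\ge4$ with $2^{1-k}\le m_0/2$, and we set $B=\|a'\|_\infty+c$. Constants denoted by $C$ never depend on $\e$, on time or on the initial datum.

\subsection{Preliminary results}

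Equation \eqref{model} is an ordinary differential equation in $L^1(n_0+dx)$, and $\T$ is Lipschitz on the positive cone. Hence there is a unique global solution. It is nonnegative, it satisfies $\rho>0$, and its moments are finite. We pass to the moving frame and set
\[
n_t(x)=\widetilde n(t,x+\e^2ct),\qquad q_t=\frac{n_t}{\rho(t)},\qquad \lambda(t)=\int a(t,\cdot)\,dq_t,\qquad N(t)=e^{\int_0^t\lambda}.
\]
Then
\begin{equation}\label{q}
\p_tq-\e^2c\,\p_xq=\T[q]-(m+\lambda)q,\qquad \dot\rho=\rho(\lambda-\rho).
\end{equation}
The second equation and $\lambda\le1-m_0$ give
\begin{equation}\label{Nrho}
\frac{N(s)}{N(t)}\le\frac{\rho(s)}{\rho(t)}\quad\text{for }s\le t,\qquad\qquad \rho(t)\le1\quad\text{for }t\ge1/m_0 .
\end{equation}

\subsection{The main results and the plan of the paper}

We define
\[
c^*=\sup\{\bar a'(x):\ \bar a(x)>0\},\qquad\qquad c^{**}=\inf_{\beta\ge0}\ \sup_{x\in\R}\big(\bar a'+\beta\bar a\big)(x).
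\]
Then $0<c^*\le c^{**}$. The value of $c^*$ is unchanged if the supremum is taken over $\{\bar a\ge0\}$, since $\bar a>0$ just to the right of a zero with positive slope. We check in Appendix \ref{appB} that $c^{**}=c^*$ in each of the following cases:
\begin{itemize}
\item[(a)] $\bar a'$ attains its maximum at a point where $\bar a\ge0$;
\item[(b)] $\{\bar a'>0\}$ is an interval on which $\bar a'$ is log-concave.
\end{itemize}

\begin{theorem}[Critical speed]\label{thm:main}
Assume \eqref{H1}--\eqref{H4}.
\begin{itemize}
\item[(i)] \emph{Persistence.} Let $c<c^*$, and let $z$ satisfy $\bar a(z)>0$ and $\bar a'(z)>c$. There are $\eta,\rho_m,\e_0>0$ such that, if $\e\le\e_0$ and $\int|x-z|^kdq_0\le\eta^k$, then
\[
\liminf_{t\to\infty}\rho(t)\ge\rho_m,\qquad \liminf_{t\to\infty}\frac1t\int_0^t\rho\ \ge\ \bar a(z)-o(1),
\]
where $o(1)$ tends to $0$ with $\e$, uniformly in the datum.
\item[(ii)] \emph{Collapse.} Let $c>c^*$. There are $\kappa,S,\e_0>0$ such that, for $\e\le\e_0$, every solution satisfies
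\begin{equation}\label{collapse}
\min_{[t,\,t+S/\e^2]}\rho\ \le\ e^{-\kappa/\e^2}\qquad\text{for all }t\ge t_0,
\end{equation}
where $t_0=C\e^{-2}+C\log\big(2+\int(1+|x|^k)dn_0\big)$.
\item[(iii)] \emph{Extinction.} Let $c>c^{**}$. There is $\e_0>0$ such that, for $\e\le\e_0$, every solution satisfies $\limsup_{t\to\infty}t^{-1}\log\rho(t)<0$. If $c>\max\bar a'$, this upper limit is at most $-\delta$.
\end{itemize}
\end{theorem}

The critical speed is therefore $\e^2c^*$ to leading order. Taking for $z$ the steepest point gives the following consequence.

\begin{corollary}[Evolutionary tipping point]\label{cor:tip}
Suppose in addition that $\bar a'$ attains its maximum at a point $z^*$ with $\bar a(z^*)>0$. For each $c<c^*$ and small $\e$, there are solutions with average size at least $\bar a(z^*)-o(1)$. For each $c>c^*$ and small $\e$, all solutions go extinct at an exponential rate at least $\delta$.
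\end{corollary}

The next bound requires neither a small variance nor any recurrence of the fluctuations.

\begin{theorem}[A speed limit for every variance]\label{thm:all}
Assume \eqref{H1}, \eqref{H2} and \eqref{H4}. If
\[
c>c^\sharp:=\inf_{\beta\ge0}\ \limsup_{T\to\infty}\frac1T\int_0^T\sup_x\,(a'+\beta a)(t,x)\,dt,
\]
then for every $\e>0$ and every solution, $\rho(t)\to0$ exponentially fast.
\end{theorem}

Without fluctuations, $c^\sharp=c^{**}$. In cases (a) and (b), the speed predicted by the Gaussian approximation is thus an upper bound for all $\e$, and it is attained as $\e\to0$.

We next describe the populations that follow the shift. Let $V(t)$ be the variance of $q_t$.

\begin{theorem}[Identification of the lag]\label{thm:lag}
Assume \eqref{H1}--\eqref{H4}. Let $\bar x$ satisfy $\bar a(\bar x)>0$ and
\begin{equation}\label{attr}
(x-\bar x)\big(c-\bar a'(x)\big)>0
\end{equation}
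for $x\ne\bar x$ close to $\bar x$. Let $\varrho$ be a positive solution of $\dot\varrho=\varrho\,(a(t,\bar x)-\varrho)$.
\begin{itemize}
\item[(i)] There is $\eta>0$ such that, as $\e\to0$, uniformly among data with $\int|x-\bar x|^kdq_0\le\eta^k$,
\begin{equation}\label{profile}
\limsup_{t\to\infty}\Big(\int|x-\bar x|\,dq_t+\Big|\frac{V(t)}{\e^2}-1\Big|+|\rho(t)-\varrho(t)|\Big)=o(1).
\end{equation}
\item[(ii)] Suppose that \eqref{attr} holds for all $x\neq\bar x$ with $\bar a(x)\ge0$. Then there are $\kappa,S>0$ such that, for small $\e$, every solution satisfies \eqref{collapse} or \eqref{profile}.
\end{itemize}
\end{theorem}

Our last result concerns random fluctuations. Let $e(t)$ be an irreducible Markov chain on a finite set, and let $a(t,x)=A(e(t),x)$. Suppose that each $A(e,\cdot)$ has a single peak $x_e$ and that every peak is viable in every state:
\begin{equation}\tag{H5}\label{H5}
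(x-x_e)A'(e,x)<0\ \text{ for }x\ne x_e,\qquad A(e,x_{e'})>0\ \text{ for all }e,e'.
\end{equation}

\begin{theorem}[Random fluctuations]\label{thm:random}
Assume \eqref{H1}, \eqref{H2}, \eqref{H4} and \eqref{H5}, and set
\[
c^{\rm r}=\sup\Big\{\min_eA'(e,x):\ \min_eA(e,x)>0\Big\}.
\]
\begin{itemize}
\item[(i)] If $c<c^{\rm r}$, there are $z\in\R$ and $\eta,\rho_m,\e_0>0$ such that $\e\le\e_0$ and $\int|x-z|^kdq_0\le\eta^k$ imply $\liminf_{t\to\infty}\rho(t)\ge\rho_m$, for every realization of the environment.
\item[(ii)] If $c>c^{\rm r}$, there are $\kappa,\e_0>0$ such that, for each $\e\le\e_0$, almost surely, every solution satisfies $\liminf_{t\to\infty}\rho(t)\le e^{-\kappa/\e^2}$.
\end{itemize}
\end{theorem}

The threshold $c^{\rm r}$ does not depend on the transition rates. A state counts fully however rare it is.

\begin{remark}
When $c^*<c\le c^{**}$, and in Theorem \ref{thm:random}(ii), we prove that the size falls repeatedly below $e^{-\kappa/\e^2}$, but we do not prove that it tends to zero. We make no statement at the thresholds themselves. As in \cite{FM}, the trait is one-dimensional and the growth rate is bounded.
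\end{remark}

Section \ref{sec:lin} introduces the ancestral lineages, and Section \ref{sec:ext} uses them to prove Theorems \ref{thm:all} and \ref{thm:main}(iii). Section \ref{sec:est} contains the a priori estimates. In Section \ref{sec:comp} we deduce from them a comparison principle and Theorem \ref{thm:main}(ii). Theorems \ref{thm:main}(i) and \ref{thm:lag} are proved in Section \ref{sec:pers}, and Theorem \ref{thm:random} in Section \ref{sec:rand}. Section \ref{sec:ex} treats an example. Two technical proofs are given in the appendices.

\section{Ancestral lineages}\label{sec:lin}

\subsection{Construction}

We fix a solution and define a Markov process $X$ under a probability $\Q$. The starting point $X_0$ has law $q_0$. Births occur at the times $\tau$ of a Poisson process $\nu_t$ of rate one. Between births $\dot X=-\e^2c$, and at a birth
\[
X_\tau=\frac{X_{\tau-}+Y_\tau}2+\zeta_\tau ,
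\]
where the mate $Y_\tau$ has law $q_\tau$ and $\zeta_\tau$ has density $\Gamma_\e$. Given the birth times, these variables are independent. Let $\mathcal F_t$ be the associated filtration, and let $w_t=\exp\int_0^ta(r,X_r)dr$.

The measure $N(t)q_t$ solves the linear equation obtained by freezing one of the two parents in $\T$. The Feynman--Kac formula therefore gives
\begin{equation}\label{FK}
\E_\Q\big[w_t\varphi(X_t)\big]=N(t)\int\varphi\,dq_t .
\end{equation}
We denote by $\E_T$ the expectation under the probability $w_T\Q/N(T)$ on $\mathcal F_T$. It describes the ancestral line of an individual sampled at time $T$, when one parent is chosen at random at each birth. Let $\mathcal G_t=\sigma(X_r:\ t\le r\le T)$. By the Markov property, for every integrable $\mathcal F_t$-measurable $F$,
\begin{equation}\label{Markov}
\E_T[F\mid\mathcal G_t]=\E_t[F\mid X_t].
\end{equation}

\subsection{An exact breeder's equation}

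\begin{lemma}\label{lem:ibp}
For bounded Lipschitz functions $\varphi$ and $\psi$,
\begin{multline*}
\E_t\Big[\varphi(X_t)\sum_{\tau\le t}\psi(X_\tau)(X_\tau-X_{\tau-})\Big]
=\frac{\e^2}2\,\E_t\sum_{\tau\le t}\Big[\psi'(X_\tau)\varphi(X_t)\\
+\psi(X_\tau)\Big(2^{\nu_\tau-\nu_t}\varphi'(X_t)+\varphi(X_t)\int_\tau^t2^{\nu_\tau-\nu_r}a'(r,X_r)\,dr\Big)\Big].
\end{multline*}
\end{lemma}

\begin{proof}
We have $X_\tau-X_{\tau-}=\frac12(Y_\tau-X_{\tau-})+\zeta_\tau$. Set $\Pi_s(x)=\psi(x)\,\E_\Q[\varphi(X_t)w_t/w_s\mid X_s=x]$. By the compensation formula for the Poisson process and \eqref{FK}, the first term contributes
\[
\int_0^t\frac{N(s)}{N(t)}\iiint\frac{y'-y}2\,\Pi_s\Big(\frac{y+y'}2+\zeta\Big)\,q_s(dy)\,q_s(dy')\,\Gamma_\e(\zeta)\,d\zeta\,ds .
\]
This vanishes, since the integrand is antisymmetric in $(y,y')$.

For the second term we condition, under $\Q$, on all the variables except $\zeta_\tau$. We then apply the Gaussian formula $\E[\zeta F(\zeta)]=\frac{\e^2}2\E[F'(\zeta)]$ to $F=\psi(X_\tau)\varphi(X_t)w_t$. The result follows because $\p X_r/\p\zeta_\tau=2^{\nu_\tau-\nu_r}$ for $r\ge\tau$.
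\end{proof}

We introduce
\[
\theta_t=1-2^{-\nu_t},\qquad \Xi_t=X_0+\e^2\int_0^t\big(\theta_r\,a'(r,X_r)-c\big)dr,\qquad U_t=\E_t[\Xi_t\mid X_t].
\]
Thus $\Xi$ is the trait that \eqref{lag} would predict along the lineage. It satisfies $|\Xi_t-\Xi_s|\le B\e^2|t-s|$. Let $\tau_*$ be the last birth time in $[0,t]$ and $\zeta_*=\zeta_{\tau_*}$, with $\tau_*=\zeta_*=0$ if there is no birth.

\begin{proposition}\label{prop:breeder}
For every solution, every $\e>0$ and $0\le s\le t\le T$,
\begin{align}
\E_TX_T&=\E_T\Xi_T,\label{mean}\\
U_t&=\E_T\big[U_s+\Xi_t-\Xi_s\mid\mathcal G_t\big],\label{mart}\\
|X_t-U_t|&\le\E_t[D_t\mid X_t],\qquad\text{where }D_t=2|\zeta_*|+B\e^2(t-\tau_*).\label{dev}
\end{align}
\end{proposition}

\begin{proof}
We take $\psi=1$ in Lemma \ref{lem:ibp}. Since $\sum_{\tau\le r}2^{\nu_\tau-\nu_r}=2\theta_r$, and since the jumps add up to $X_t-X_0+\e^2ct$, we obtain
\[
\E_t\big[\varphi(X_t)(X_t-\Xi_t)\big]=\e^2\,\E_t\big[\theta_t\varphi'(X_t)\big].
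\]
The choice $\varphi=1$ gives \eqref{mean}. A Gaussian integration by parts in $\zeta_*$ alone shows that the right-hand side equals
\[
\E_t\Big[\varphi(X_t)\,\theta_t\Big(2\zeta_*-\e^2\int_{\tau_*}^ta'(r,X_r)\,dr\Big)\Big].
\]
As $\varphi$ is arbitrary, \eqref{dev} follows. Finally $U_t=\E_T[\Xi_t\mid\mathcal G_t]$ by \eqref{Markov}, and $\mathcal G_t\subset\mathcal G_s$. This gives \eqref{mart}.
\end{proof}

Note that the variance of the population does not appear in \eqref{mean}. The response to selection along a lineage is at most $\e^2$ times the slope, however dispersed the population is.

\section{Extinction in long time}\label{sec:ext}

In this section $\e$ is fixed and $T\to\infty$. Let $\Lambda=\limsup_{t\to\infty} t^{-1}\log N(t)$. By \eqref{Nrho} we have $\rho(t)\le\rho(0)N(t)$, so it suffices to bound $\Lambda$.

The density $w_T/N(T)$ is at most $e^{CT}$. Hence Jensen's inequality gives $r\,\E_T|X_0|\le CT+\log\int e^{r|x|}dq_0$ for all $r>0$, and $\E_T\nu_T\le CT+\log\E_\Q e^{\nu_T}$. By \eqref{H4},
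\begin{equation}\label{crude}
\E_T|X_0|=o(T),\qquad \E_T\nu_T\le CT .
\end{equation}

\begin{lemma}\label{lem:ext}
Let $\beta\ge0$, and suppose that
\[
\limsup_{T\to\infty}\frac1T\,\E_T\int_0^T(\theta_ra'+\beta a)(r,X_r)\,dr<c .
\]
Then $\Lambda<0$. If $\beta=0$, then $\Lambda\le-\delta$.
\end{lemma}

\begin{proof}
Suppose that $\Lambda>-\delta$, and let $\Lambda'\in(-\delta,\Lambda)$. The function $N(t)e^{-\Lambda't}$ is unbounded, so there are arbitrarily large $T$ at which it attains its maximum over $[0,T]$. We restrict to such $T$.

Let $F(t)=N(t)\int|x|dq_t$. Since $\int|x|\T[q]\le\int|x|dq+\e$, assumption \eqref{H2} gives $\dot F\le-\delta F+C(1+\e^2)N$. It follows that $\E_T|X_T|=F(T)/N(T)$ stays bounded. Then \eqref{mean} and \eqref{crude} yield
\[
\E_T\int_0^T\theta_r\,a'(r,X_r)\,dr=cT+o(T).
\]
Moreover $\E_T[1/w_T]=1/N(T)$, so by Jensen's inequality
\[
\E_T\int_0^Ta(r,X_r)\,dr\ge\log N(T)\ge\Lambda'T .
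\]
If $\Sigma<c$ denotes the upper limit in the statement, we get $c+\beta\Lambda'\le\Sigma$. This is impossible if $\beta=0$. If $\beta>0$, it gives $\Lambda\le(\Sigma-c)/\beta<0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:all}}

Let $f$ be a bounded function with Lipschitz derivative. Then $f'\to0$ along any maximizing sequence of $f$, so that $\beta\sup f\le\sup(f'+\beta f)$. Consequently
\begin{equation}\label{theta}
\theta f'+\beta f\le\sup\,(f'+\beta f)\qquad\text{for all }\theta\in[0,1].
\end{equation}
We apply this to $f=a(r,\cdot)$ and conclude by Lemma \ref{lem:ext}. \qed

\subsection{Proof of Theorem \ref{thm:main}(iii)}

We choose $\beta\ge0$ such that $\Sigma:=\sup(\bar a'+\beta\bar a)<c$, with $\beta=0$ if $c>\max\bar a'$. Since $\Sigma\ge c^*>0$, assumption \eqref{H2} provides $R'$ such that $\theta a'+\beta a\le\Sigma$ for $|x|\ge R'$ and $\theta\in[0,1]$. Let $\chi$ be the projection of $\R$ on $[-R'-1,R'+1]$, and let $\Psi(x)=\int_0^x\chi\ge0$.

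\textbf{Step 1: lineages move slowly.} Since $\chi$ is nondecreasing and $1$-Lipschitz,
\[
\tfrac12\big(\chi(x)-\chi(y)\big)^2\le\Psi(y)-\Psi(x)+\chi(x)(x-y).
\]
We take $(y,x)=(X_{\tau-},X_\tau)$ and sum over the births. Lemma \ref{lem:ibp} with $\varphi=1$ and $\psi=\chi$, together with \eqref{crude}, gives
\[
\tfrac12\,\E_T\sum_{\tau\le T}\big(\chi(X_\tau)-\chi(X_{\tau-})\big)^2\le\E_T\Psi(X_0)+C\e^2(T+\E_T\nu_T)\le C\e^2T+o(T).
\]
Let $\mathcal V_T$ be the total variation of $\chi(X)$ on $[0,T]$. For $\e\le1$, the Cauchy--Schwarz inequality yields $\E_T\mathcal V_T\le C\e T+o(T)$.

\textbf{Step 2: averaging.} Let $\xi$ be a Lipschitz cutoff, equal to $1$ for $|x|\le R'$ and to $0$ for $|x|\ge R'+1$. Set
\[
K(t,x,\theta)=\xi(x)\,(\theta a'+\beta a)(t,x)+(1-\xi(x))\,\Sigma .
\]
Then $K\ge\theta a'+\beta a$. Moreover $K$ is Lipschitz in $(x,\theta)$ and depends on $x$ only through $\chi(x)$. By \eqref{H3} and \eqref{theta}, for fixed $(x,\theta)$ its average over any time interval of length $L$ is at most $\Sigma+C\omega(L)$.

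We cut $[0,T]$ into such intervals and a remainder, and we freeze $(\chi(X_r),\theta_r)$ on each of them. As $\theta_r$ has total variation at most one,
\[
\int_0^TK(r,X_r,\theta_r)\,dr\le T\big(\Sigma+C\omega(L)\big)+CL(1+\mathcal V_T).
\]
With $L=\e^{-1/2}$, the upper limit in Lemma \ref{lem:ext} is at most $\Sigma+C\omega(\e^{-1/2})+C\e^{1/2}$. This is less than $c$ for small $\e$. \qed

\section{A priori estimates}\label{sec:est}

The argument above uses only the average behaviour of a lineage. To reach $c^*$ in general, we must show that lineages avoid the non-viable traits at almost all times. In this section we assume \eqref{H1}, \eqref{H2}, \eqref{H4} and $\e\le1$.

Set $G_t=\frac{m_0}2(\e^{-2}\zeta_*^2+t-\tau_*)$, so that
\begin{equation}\label{DG}
D_t\le C\big(\e\sqrt{G_t}+\e^2G_t\big).
\end{equation}
Under $\Q$, an interval $(s,t]$ contains no birth with probability $e^{-(t-s)}$, and $w_t/w_s\le e^{(1-m_0)(t-s)}$. Decomposing according to the last birth, we find
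\[
\E_\Q[w_te^{G_t}]\le e^{-m_0t/2}+C\int_0^tN(s)e^{-m_0(t-s)/2}ds .
\]
By \eqref{Nrho}, this gives
\begin{equation}\label{G}
\rho(t)\,\E_te^{G_t}\le C\max_{[0,t]}\rho .
\end{equation}

\subsection{Uniform bounds on the tails}

\begin{proposition}\label{prop:tail}
There are $R_0>R+1$ and $\gamma_0>0$ such that, for small $\e$, every solution satisfies
\[
\rho(t)\le1,\qquad I(t):=\int(|x|-R_0)_+^k\,dn_t\le e^{-\gamma_0/\e^2}\qquad\text{for }t\ge t_0,
\]
with $t_0$ as in Theorem \ref{thm:main}(ii).
\end{proposition}

\begin{proof}
We first place the origin of time at any instant after $1/m_0$, so that $\rho\le1$. By \eqref{DG}, on the event $D_t>1$ we have $G_t\ge1/(C\e^2)$ and $D_t^k\le Ce^{G_t/2}$. Thus \eqref{dev}, Jensen's inequality and \eqref{G} give
\[
\mathcal E:=\sup_t\ \rho(t)\,\E_t\big(|X_t-U_t|-1\big)_+^k\le Ce^{-1/(C\e^2)} .
\]
For $h\in(0,1]$, let $\psi_t(x)=\E_\Q[w_{t+h}/w_t\mid X_t=x]$. We always have $\psi_t\le e^h\le3$. For $|x|\ge R+c$, distinguishing whether a birth occurs gives
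\[
\psi_t(x)\le e^{-(1+\delta)h}+e^h-1\le e^{-\delta h/2},
\]
where $h$ is now fixed small enough.

Set $R_1=R+c+1$, $\Phi_t(u)=(|u|-R_1-B\e^2t)_+^k$ and $W(t)=\rho(t)\E_t\Phi_t(U_t)$. By \eqref{mart}, Jensen's inequality and \eqref{Nrho},
\[
W(t+h)\le\rho(t+h)\,\E_{t+h}\Phi_t(U_t)\le\rho(t)\,\E_t\big[\Phi_t(U_t)\psi_t(X_t)\big]\le e^{-\delta h/2}W(t)+3\mathcal E .
\]
In the last step we used that $\Phi_t(U_t)\le(|X_t-U_t|-1)_+^k$ when $|X_t|\le R+c$.

Let $T_1\in[\e^{-2},2\e^{-2}]$ be a multiple of $h$, and let $R_0=R_1+2B+1$. Then $I(T_1)\le2^k(W(T_1)+\mathcal E)$ and $W(0)\le C(1+I(0))$. Returning to the original time, we obtain $\gamma_0>0$ such that, for small $\e$,
\[
I(t+T_1)\le e^{-2\gamma_0/\e^2}\big(1+I(t)\big)\qquad\text{for all }t\ge1/m_0 .
\]
On $[1/m_0,1/m_0+T_1]$, Gronwall's lemma gives $I\le e^{C/\e^2}\int(1+|x|^k)dn_0$. The result follows by iteration.
\end{proof}

\subsection{A bound on the reproductive values}

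The next estimate says that an event which is rare in the population at time $t$ is also rare among the ancestors of the population at time $T$. Sexual reproduction is essential here: a small subpopulation mates mostly with the rest, so it cannot keep its advantage to itself.

\begin{proposition}\label{prop:transfer}
Suppose that $1/\mathcal R\le\rho\le1$ on $[0,T]$. Then for $t\le T$ and every $\mathcal F_t$-measurable $F\ge0$,
\[
(\E_TF)^k\le C\,\mathcal R\ \E_t[F^k].
\]
\end{proposition}

\begin{proof}
Consider the reproductive value
\[
h_t(x)=\frac{N(t)}{N(T)}\,\E_\Q[w_T/w_t\mid X_t=x].
\]
It is bounded, and it satisfies $\E_TF=\E_t[Fh_t(X_t)]$, $\int h_t\,dq_t=1$ and $h_T=1$. Let $p=k/(k-1)$ and $H(t)=\int h_t^p\,dq_t$. By H\"older's inequality, it suffices to prove that $H^{k-1}\le C\mathcal R$.

Along the characteristics, $h$ solves the backward equation
\[
-(\p_t-\e^2c\,\p_x)h(y)=\iint h(x)\,\Gamma_\e\Big(x-\frac{y+y'}2\Big)q_t(dy')\,dx-(m+\lambda)h(y).
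\]
Write $\langle\cdot\rangle$ for the average over two independent parents $y,y'$ of law $q_t$ and over their child $x$. Set $g=h^{p-1}$. Using \eqref{q} and the symmetry between the parents, we get for almost every $t$
\[
\dot H=(p-1)\int(m+\lambda)h^p\,dq_t+\big\langle h(x)^p\big\rangle-p\,\Big\langle\frac{g(y)+g(y')}2\,h(x)\Big\rangle .
\]
Young's inequality $p\,uv\le v^p+(p-1)u^k$ removes the child from this expression:
\[
(k-1)\dot H\ge(m_0+\lambda)H-\Big\langle\Big(\frac{g(y)+g(y')}2\Big)^k\Big\rangle .
\]
Now $g^k=h^p$. For $j\le k-1$, Jensen's inequality gives $\int g^jdq_t=\int h^{j/(k-1)}dq_t\le1$. By the binomial formula, the last average is therefore at most $2^{1-k}H+1$, and
\[
(k-1)\dot H\ge\Big(\frac{m_0}2+\lambda\Big)H-1,\qquad H(T)=1 .
\]
By \eqref{Nrho}, $\exp(-\int_t^s\lambda)\le\mathcal R$ for $t\le s\le T$. Integrating backwards gives $H\le(1+2/m_0)\mathcal R^{1/(k-1)}$.
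\end{proof}

\begin{corollary}\label{cor:est}
Let $\e^2\le\kappa\le\min(1,\gamma_0/4)$. Suppose that $e^{-\kappa/\e^2}\le\rho\le1$ on $[0,T]$ and that $I(0)\le e^{-\gamma_0/\e^2}$. Then for $0\le s\le t\le T$,
\begin{align}
\e^2\,\E_T\Big(\int_s^ta(r,X_r)\,dr\Big)_-+\e^2\int_0^T\E_T(1-\theta_r)\,dr&\le C\kappa,\label{est1}\\
\E_T|X_t-U_t|+\E_T(|X_0|-R_0)_+&\le C\sqrt\kappa .\label{est2}
\end{align}
\end{corollary}

\begin{proof}
We apply Proposition \ref{prop:transfer} four times, with $\mathcal R=e^{\kappa/\e^2}$.

For $F=(w_s/w_t)^{1/k}$ we have $\E_tF^k=N(s)/N(t)\le\mathcal R$. Jensen's inequality applied to $\log\max(1,F)$ then bounds the first term of \eqref{est1}.

For $F=1-\theta_t=2^{-\nu_t}$ we have $\E_tF^k\le e^{(2^{-k}-m_0)t}/N(t)\le\mathcal Re^{-m_0t/2}$. Hence $\E_TF\le\min\{1,(C\mathcal R^2e^{-m_0t/2})^{1/k}\}$, and we integrate in $t$.

For $F=e^{G_t/k}$, the bound \eqref{G} gives $\E_tF^k\le C\mathcal R$. Hence $\E_TG_t\le C\kappa/\e^2$, and we conclude by \eqref{Markov}, \eqref{dev} and \eqref{DG}.

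For $F=(|X_0|-R_0)_+$ and $t=0$, we get $(\E_TF)^k\le C\mathcal R^2e^{-\gamma_0/\e^2}\le C\e^k$.
\end{proof}

\section{A comparison principle and the collapse of the population}\label{sec:comp}

We now show that, unless the population collapses, it cannot cross a supersolution of \eqref{lag}. The supersolution property is only required at viable traits. In view of Section \ref{sec:rand}, we let the averaged landscape change on the slow time scale.

Fix $0=\sigma_0<\dots<\sigma_l=S$ and functions $b_1,\dots,b_l\in W^{2,\infty}(\R)$. Set $b(\sigma,\cdot)=b_i$ for $\sigma\in(\sigma_{i-1},\sigma_i]$. We say that the environment is \emph{$\kappa$-close to $b$ after time $t$} if
\[
\sup_{0\le\sigma\le S}\Big\|\int_0^\sigma\big(a(t+\sigma'/\e^2,\cdot)-b(\sigma',\cdot)\big)d\sigma'\Big\|_{W^{1,\infty}}\le\kappa .
\]
Under \eqref{H3}, this holds with $b=\bar a$ for all $t$ as soon as $\e$ is small enough.

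\begin{proposition}\label{prop:comp}
Let $\gamma>0$ and $z(\sigma)=R_0-\gamma\sigma$. Suppose that, for each $i$ and each $\sigma\in[\sigma_{i-1},\sigma_i]$,
\begin{equation}\label{barrier}
b_i(z(\sigma))<0\qquad\text{or}\qquad b_i'(z(\sigma))-c<-\gamma .
\end{equation}
Then for every $\eta>0$ the following holds for all sufficiently small $\kappa$. If $\e^2\le\kappa$, $t\ge t_0$, the environment is $\kappa$-close to $b$ after time $t$, and $\rho\ge e^{-\kappa/\e^2}$ on $[t,t+S/\e^2]$, then
\[
\int\big(x-z(S)\big)_+\,dq_{t+S/\e^2}\le\eta .
\]
Similarly, let $z(\sigma)=-R_0+\gamma\sigma$, and replace the second condition in \eqref{barrier} by $b_i'(z(\sigma))-c>\gamma$. Then the same conclusion holds for $(z(S)-x)_+$.
\end{proposition}

\begin{proof}
We move the origin of time to $t$, and we write $T=S/\e^2$ and $\E=\E_T$. Corollary \ref{cor:est} applies, by Proposition \ref{prop:tail}. In this proof the constants may depend on $b$, $S$ and $\gamma$.

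\textbf{Step 1: slow variation of the lineages.} Let $\widehat X_0$ be the projection of $X_0$ on $[-R_0,R_0]$, and let
\[
\widehat U_t=\E\big[\widehat X_0+\Xi_t-\Xi_0\mid\mathcal G_t\big].
\]
This process also satisfies \eqref{mart}. Moreover $|\widehat U_t|\le R_0+B\e^2t$, and $\E|X_t-\widehat U_t|\le C\sqrt\kappa$ by \eqref{est2}. For $s\le t$, \eqref{mart} gives
\[
\E(\widehat U_s-\widehat U_t)^2=\E\widehat U_s^2-\E\widehat U_t^2+2\,\E\big[\widehat U_t(\Xi_t-\Xi_s)\big]\le v(s)-v(t),
\]
where $v(t)=\E\widehat U_t^2-2(R_0+BS)B\e^2t$. In particular $v$ is nonincreasing, and $v(0)-v(T)\le C$.

Let $0=s_0<\dots<s_J=S$ be a partition which refines $(\sigma_i)$, with steps $\ell_j=s_j-s_{j-1}\le\ell$. Put
\[
t_j=s_j/\e^2,\qquad Z_j=\widehat U_{t_j},\qquad d_j=\big(v(t_{j-1})-v(t_j)\big)^{1/2}.
\]
Then
\begin{equation}\label{slow}
\E|X_r-Z_j|\le d_j+C\sqrt\kappa\quad\text{for }r\in[t_{j-1},t_j],\qquad\qquad\sum_j\ell_jd_j\le C\sqrt\ell ,
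\end{equation}
where the second bound follows from the Cauchy--Schwarz inequality.

\textbf{Step 2: averaging and viability.} On $[t_{j-1},t_j]$ we replace $X_r$ by $Z_j$, using \eqref{slow}, and $\theta_r$ by $1$, using \eqref{est1}. Since the environment is $\kappa$-close to $b$, we obtain
\begin{equation}\label{avg}
\E\Big|\Xi_{t_j}-\Xi_{t_{j-1}}-\ell_j\big(b'(s_j,Z_j)-c\big)\Big|\le C(\ell_jd_j+\sqrt\kappa).
\end{equation}
In the same way, $\e^2\int_{t_{j-1}}^{t_j}a(r,X_r)dr$ differs from $\ell_jb(s_j,Z_j)$ by at most $C(\ell_jd_j+\sqrt\kappa)$ in $L^1$. Hence \eqref{est1} gives
\begin{equation}\label{viable}
\ell_j\,\E\big[b(s_j,Z_j)_-\big]\le C(\ell_jd_j+\sqrt\kappa).
\end{equation}

\textbf{Step 3: comparison.} By \eqref{barrier} and compactness, there is $r_0>0$ such that $\min(b_i,\,b_i'-c+\gamma)\le-r_0$ within distance $r_0$ of $z([\sigma_{i-1},\sigma_i])$. Since $b'$ is bounded, there is thus $C_1$ such that
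\begin{equation}\label{point}
b'(\sigma,u)-c+\gamma\le C_1\big(u-z(\sigma)+b(\sigma,u)_-\big)\qquad\text{for all }u>z(\sigma).
\end{equation}
Let $E_j=\E(Z_j-z(s_j))_+$, so that $E_0=0$. We use the convexity of the positive part, and then \eqref{mart}, noting that $Z_j$ is $\mathcal G_{t_j}$-measurable:
\begin{align*}
E_j-E_{j-1}&\le\E\big[\mathbf 1_{\{Z_j>z(s_j)\}}(Z_j-Z_{j-1}+\gamma\ell_j)\big]\\
&=\E\big[\mathbf 1_{\{Z_j>z(s_j)\}}(\Xi_{t_j}-\Xi_{t_{j-1}}+\gamma\ell_j)\big].
\end{align*}
By \eqref{avg}, \eqref{point} and \eqref{viable}, the last expression is at most $C_1\ell_jE_j+C(\ell_jd_j+\sqrt\kappa)$. For $C_1\ell\le1/2$, the discrete Gronwall lemma and \eqref{slow} give $E_J\le C(\sqrt\ell+J\sqrt\kappa)$. Since $X_T$ has law $q_T$,
\[
\int(x-z(S))_+\,dq_T\le E_J+C\sqrt\kappa\le C\big(\sqrt\ell+J\sqrt\kappa\big).
\]
We choose first the partition and then $\kappa$. The second statement is proved in the same way, with $E_j=\E(z(s_j)-Z_j)_+$.
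\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(ii)}\label{sec:collapse}

We take $b=\bar a$, $0<\gamma<c-c^*$ and $S=(2R_0+1)/\gamma$. Then \eqref{barrier} holds by the definition of $c^*$, and $z(S)=-R_0-1$. Let $\kappa\le\gamma_0/4$ be given by Proposition \ref{prop:comp} with $\eta=1/2$.

Suppose that \eqref{collapse} fails at some $t\ge t_0$, and put $T=t+S/\e^2$. For small $\e$, we then have $\int(x+R_0+1)_+dq_T\le1/2$. On the other hand, Proposition \ref{prop:tail} gives
\[
\int(x+R_0+1)_+\,dq_T\ge1-\int(|x|-R_0)_+\,dq_T\ge1-e^{(\kappa-\gamma_0)/(k\e^2)} .
\]
This is a contradiction for small $\e$. \qed

\section{Persistence and identification of the lag}\label{sec:pers}

Let $\mu(t)$ be the mean of $q_t$, and let $\varsigma(t)=(\int|x-\mu|^kdq_t)^{1/k}$. The following proposition is an adaptation of the estimates of \cite{GHM}. It is proved in Appendix \ref{appA}.

\begin{proposition}\label{prop:mom}
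Assume \eqref{H1}. Let $\mathcal I$ be an interval, and suppose that, for some $L,\rho_*>0$, we have $\int_t^{t+L}a(s,x)ds\ge2\rho_*L$ for all $t\ge0$ and $x\in\mathcal I$. There are $\eta_0,\alpha>0$ such that, if $\e\le\eta\le\eta_0$ and $\varsigma(0)\le2\eta$, then as long as $\mu$ remains in $\mathcal I$,
\begin{align}
\varsigma(t)+|\lambda(t)-a(t,\mu(t))|&\le C(\eta e^{-\alpha t}+\e),\label{m1}\\
|V(t)-\e^2|+\big|\dot\mu(t)-\e^2\big(a'(t,\mu(t))-c\big)\big|&\le C(\eta^2e^{-\alpha t}+\e^3),\label{m2}\\
\int_s^t\lambda&\ge\rho_*(t-s)-C\qquad\text{for }s\le t.\label{m3}
\end{align}
\end{proposition}

\subsection{Trapping of the mean trait}\label{sec:trap}

Assume \eqref{H3}. Suppose that $\bar a>0$ on $[z_1,z_2]$ and that $\bar a'(z_1)>c>\bar a'(z_2)$. We choose $r>0$ such that $\bar a>0$ on $\mathcal I=[z_1-r,z_2+r]$, $\bar a'>c$ on $[z_1-r,z_1]$ and $\bar a'<c$ on $[z_2,z_2+r]$. Proposition \ref{prop:mom} applies to this interval.

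Let $\int|x-z|^kdq_0\le\eta^k$ for some $z\in[z_1,z_2]$, with $\e\le\eta$ and $\eta$ small. Then $|\mu(0)-z|\le\eta$ and $\varsigma(0)\le2\eta$. By \eqref{m2}, on a time interval $[s',s'+1/\e]$ the mean varies by at most $C(\e+\eta^2e^{-\alpha s'})$. We freeze $\mu$ on such intervals and use \eqref{H3}. As long as $\mu\in\mathcal I$, this gives
\begin{equation}\label{ode}
\Big|\mu(t)-\mu(s)-\e^2\int_s^t\big(\bar a'(\mu)-c\big)\Big|\le C(\eta^2e^{-\alpha s}+\e)+C\big(\omega(1/\e)+\e\big)\e^2(t-s).
\end{equation}
Consider a compact subinterval of $\mathcal I$ on which $\bar a'>c$. For small $\e$, \eqref{ode} shows that $\mu$ cannot stay in it forever. It also shows that, during a stay which begins at time $s$, $\mu$ cannot decrease by more than $C(\eta^2e^{-\alpha s}+\e)$. The symmetric statements hold where $\bar a'<c$.

It follows first that $\mu$ never leaves $\mathcal I$, if $\eta$ and $\e$ are small. Next, let $z_1',z_2'\in[z_1,z_2]$ be such that $\bar a'>c$ on $[z_1,z_1']$ and $\bar a'<c$ on $[z_2',z_2]$. Then, for small $\e$,
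\begin{equation}\label{limits}
z_1'-C\e\le\liminf_{t\to\infty}\mu(t),\qquad\limsup_{t\to\infty}\mu(t)\le z_2'+C\e .
\end{equation}
Finally, the equation for $\rho$ gives
\begin{equation}\label{rho}
\frac1{\rho(t)}=\frac{e^{-\int_0^t\lambda}}{\rho(0)}+\int_0^te^{-\int_s^t\lambda}\,ds .
\end{equation}
By \eqref{m3}, we conclude that $\liminf_{t\to\infty}\rho(t)\ge\rho_m$, with $\rho_m>0$ independent of $\e$ and of the datum.

\subsection{Proof of Theorem \ref{thm:main}(i)}

We take $z_1=z$. We let $z_2$ be the first point to its right at which $\bar a'=c/2$, which exists because $\bar a$ is bounded. Then $\bar a\ge\bar a(z)>0$ on $[z_1,z_2]$, and Section \ref{sec:trap} gives the first claim.

Since $\log\rho$ is bounded, $\rho$ and $\lambda$ have the same long-time averages. By \eqref{m1}, \eqref{limits} and the same freezing argument, these averages are at least $\bar a(z)-C\e-\omega(1/\e)$. \qed

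\subsection{Proof of Theorem \ref{thm:lag}}

(i) We apply Section \ref{sec:trap} to a small interval $[z_1,z_2]$ around $\bar x$. In \eqref{limits}, the points $z_1'$ and $z_2'$ can be taken arbitrarily close to $\bar x$. Together with \eqref{m1} and \eqref{m2}, this controls the first two terms of \eqref{profile}. It also shows that $\limsup_{t\to\infty}|\lambda(t)-a(t,\bar x)|=o(1)$. The function $\varrho$ is given by \eqref{rho} with $a(\cdot,\bar x)$ in place of $\lambda$, and both rates satisfy \eqref{m3}. Hence $\limsup_{t\to\infty}|\rho-\varrho|=o(1)$.

(ii) Let $\eta'>0$ be small. We apply both parts of Proposition \ref{prop:comp} with $b=\bar a$. The two barriers go in time $S$ from $R_0$ to $\bar x+\eta'$ and from $-R_0$ to $\bar x-\eta'$. By \eqref{attr} and compactness, they satisfy the hypotheses if $S$ is large, since their speeds are then small.

If \eqref{collapse} fails, we obtain a time $T$ at which $\int|x-\bar x|dq_T\le3\eta'$ and $\rho(T)\ge e^{-\kappa/\e^2}$. Proposition \ref{prop:tail} then gives $\int|x-\bar x|^kdq_T\le C\eta'+Ce^{(\kappa-\gamma_0)/\e^2}$. This is less than $\eta^k$ if $\eta'$ and $\e$ are small, and (i) applies from time $T$ on. \qed

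\section{Random environments}\label{sec:rand}

In this section we prove Theorem \ref{thm:random}. The constants of Propositions \ref{prop:tail}, \ref{prop:comp} and \ref{prop:mom} depend on $a$ only through the bounds in their hypotheses. They are therefore the same for all realizations.

(i) Choose $z=z_1$ with $A(e,z_1)>0$ and $A'(e,z_1)>c$ for all $e$, and let $z_2=\max_ex_e$. By \eqref{H5}, we have $z_1<z_2$, and in every state $A'(e,z_2)\le0<c$ and $A(e,\cdot)>0$ on $[z_1,z_2]$. Proposition \ref{prop:mom} thus applies on a neighbourhood $\mathcal I$ of this interval. Near the two endpoints, $a'(t,\cdot)-c$ points inwards and is bounded away from zero at all times. Integrating \eqref{m2}, we see as in Section \ref{sec:trap} that $\mu$ never leaves $\mathcal I$. We conclude by \eqref{m3} and \eqref{rho}.

(ii) For every $x$ there is a state $e$ such that $A(e,x)<0$ or $A'(e,x)<c$. Indeed, otherwise the points just to the right of $x$ would be viable in all states, with all slopes larger than $c^{\rm r}$.

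By compactness, we can cut $[-R_0-1,R_0]$ into finitely many closed intervals, numbered from right to left, and choose $\gamma>0$ and states $e_i$ such that
\[
\min\big(A(e_i,\cdot),\ A'(e_i,\cdot)-c+\gamma\big)<0\qquad\text{on the $i$-th interval.}
\]
Let $S=(2R_0+1)/\gamma$, let $\sigma_i$ be the times at which $R_0-\gamma\sigma$ meets the endpoints of these intervals, and let $b_i=A(e_i,\cdot)$. Then \eqref{barrier} holds. By the argument of Section \ref{sec:collapse}, there is $\kappa>0$ with the following property. For small $\e$, whenever the environment is $\kappa$-close to $b$ after a time $t\ge t_0$, we have $\min_{[t,t+S/\e^2]}\rho\le e^{-\kappa/\e^2}$.

This closeness holds if the chain is in state $e_i$ during $(t+\sigma_{i-1}/\e^2,\,t+\sigma_i/\e^2)$ for every $i$, apart from a set of times of measure at most $\kappa/C$. By irreducibility, this event has positive probability whatever the state at time $t$. By the Markov property, it occurs almost surely for infinitely many $t\in(S/\e^2)\mathbb N$. \qed

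\section{A biological example}\label{sec:ex}

Consider the Gaussian fitness
\[
a(t,x)=s\,\exp\Big(-\frac{g(t)}2\big(x-\vartheta(t)\big)^2\Big)-d,\qquad 0<d<s<1+d .
\]
The optimal trait $\vartheta$ is bounded, and the pressure of selection $g$ lies between two positive constants. If both are constant, we are in case (b), and
\[
c^\sharp=c^{**}=c^*=c_0(g):=\begin{cases}s\sqrt{g/\mathrm e}&\text{if }s>d\sqrt{\mathrm e},\\[2pt] d\sqrt{2g\log(s/d)}&\text{otherwise.}\end{cases}
\]
We assume from now on that $s>d\sqrt{\mathrm e}$. Then $c_0(g)$ is a tipping point. As $c$ increases to it, the population of Theorem \ref{thm:lag} has a size which tends to $s/\sqrt{\mathrm e}-d>0$ (in the limit $\e\to0$). Beyond it, every population goes extinct.

\medskip
\noindent\textbf{Case 1: fluctuating optimum.} Let $g$ be constant. The quantity $\sup_x(a'+\beta a)$ does not depend on $\vartheta$, so $c^\sharp=c_0(g)$. By Theorem \ref{thm:all}, no bounded motion of the optimum allows survival above $c_0(g)$, whatever the variance.

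\medskip
\noindent\textbf{Case 2: fluctuating pressure of selection.} Let $\vartheta$ be constant, and let $g$ be a periodic function with mean $\bar g$. Taking $\beta=0$ and using the concavity of the square root, we get
\[
c^*\le c^\sharp\le c_0(\bar g).
\]
Let $g_0$ be the pressure of selection in a reference constant environment. It is shown in \cite{FM} that fluctuations with $\bar g<g_0$ raise the critical speed of an asexual population, through the first correction in its expansion. For a sexual population the same fluctuations lower the critical speed, and they do so at leading order, since $c_0(\bar g)<c_0(g_0)$.

\medskip
\noindent\textbf{Case 3: rare episodes.} Let $g$ be constant. Let $\vartheta$ switch between $0$ and a small value $\vartheta_1\neq0$, and spend a proportion $\pi$ of the time at $\vartheta_1$. If the switching is periodic, then $c^*\to c_0(g)$ as $\pi\to0$. If it is Markovian, Theorem \ref{thm:random} gives the threshold $c^{\rm r}$, which does not depend on $\pi$. The two landscapes are steepest at different points, so $c^{\rm r}<c_0(g)$. For small $\pi$ there is thus a range of speeds which a population sustains forever under periodic fluctuations, and at which it collapses almost surely under random fluctuations with the same average.

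\appendix
\section{The moment estimates}\label{appA}

We prove Proposition \ref{prop:mom}. From \eqref{q} and a Taylor expansion of $a$ at $\mu$, we get
\begin{equation}\label{A1}
\lambda=a(t,\mu)+O(\varsigma),\qquad\dot\mu=a'(t,\mu)V-\e^2c+O(\varsigma^3),\qquad\dot V=\frac{\e^2-V}2+O(\varsigma^3).
\end{equation}
Moreover $|\dot\mu+\e^2c|=|\int(x-\mu)a\,dq|\le C\varsigma^2$. The moment $M=\varsigma^k$ therefore satisfies
\[
\dot M\le\int(x-\mu)^k\,\T[q]-(m_0+\lambda)M+C\varsigma M .
\]
We expand the integral in terms of the two centred parents and the Gaussian deviation. The two pure parental terms give $2^{1-k}M$. The terms in which a parent appears to the first power vanish, as do those with an odd power of the deviation. Each remaining term is at most $C(V+\e^2)(\varsigma+\e)^{k-2}$, by the log-convexity of absolute moments. By Young's inequality, as long as $\varsigma$ is small enough,
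\begin{equation}\label{A2}
\dot M\le-\Big(\frac{m_0}4+\lambda\Big)M+C(V+\e^2)^{k/2}.
\end{equation}

Let $\alpha=m_0/(8k)$ and $\phi(t)=\eta e^{-\alpha t}+\e$. Suppose that $\varsigma\le K\phi$ on $[0,t_1]$, where $K\ge3$ will be chosen below and $\eta_0$ is small in terms of $K$. Then $\dot\mu$ and $\lambda-a(t,\mu)$ are small. Freezing $\mu$ on intervals of length $L$ gives \eqref{m3} on $[0,t_1]$, with a constant independent of $K$.

Since $\phi(s)\le e^{\alpha(t-s)}\phi(t)$ for $s\le t$, the last equation of \eqref{A1} gives
\begin{equation}\label{A3}
|V(t)-\e^2|\le5\eta^2e^{-t/2}+CK^3\phi(t)^3 .
\end{equation}
Hence $V\le7\phi^2$. Then \eqref{A2} and \eqref{m3} yield $M\le C_2\phi^k$, with $C_2$ independent of $K$. We choose $K$ with $K^k>C_2$. By continuity, the bound $\varsigma\le K\phi$ then holds as long as $\mu\in\mathcal I$. The estimates \eqref{m1} and \eqref{m2} follow from \eqref{A1} and \eqref{A3}. \qed

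\section{Equality of the two thresholds}\label{appB}

In case (a), it suffices to take $\beta=0$ in the definition of $c^{**}$.

In case (b), let $\mathcal J=\{\bar a'>0\}$. The function $\bar a$ is nonincreasing on each side of $\mathcal J$ and is at most $-\delta$ at infinity. Hence it attains its maximum at the right end of $\mathcal J$, and it has a zero $z_0\in\mathcal J$. Let $-\beta$ be a supergradient of $\log\bar a'$ at $z_0$.

If $\beta\le0$, then $\bar a'\le\bar a'(z_0)$ to the left of $z_0$, and we are in case (a). If $\beta>0$, then on $\mathcal J$ the derivative
\[
(\bar a'+\beta\bar a)'=\bar a'\big((\log\bar a')'+\beta\big)
\]
is nonnegative before $z_0$ and nonpositive after it. Thus $\bar a'+\beta\bar a\le\bar a'(z_0)\le c^*$ on $\mathcal J$. At the right end of $\mathcal J$ this gives $\beta\max\bar a\le c^*$. Outside $\mathcal J$ we have $\bar a'\le0$, so the same bound holds there. Therefore $c^{**}\le c^*$. \qed

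\begin{thebibliography}{99}\small
\bibitem{BE} N.~H. Barton and A.~M. Etheridge, The relation between reproductive value and genetic contribution, \emph{Genetics} 188 (2011), 953--973.
\bibitem{BEV} N.~H. Barton, A.~M. Etheridge and A.~V\'eber, The infinitesimal model: definition, derivation, and implications, \emph{Theor. Popul. Biol.} 118 (2017), 50--73.
\bibitem{BDNZ} H.~Berestycki, O.~Diekmann, C.~J. Nagelkerke and P.~A. Zegeling, Can a species keep pace with a shifting climate?, \emph{Bull. Math. Biol.} 71 (2009), 399--429.
\bibitem{Bl} N.~M. Blachman, The convolution inequality for entropy powers, \emph{IEEE Trans. Inform. Theory} 11 (1965), 267--271.
\bibitem{BL} R.~B\"urger and M.~Lynch, Evolution and extinction in a changing environment: a quantitative-genetic analysis, \emph{Evolution} 49 (1995), 151--163.
\bibitem{CGP} V.~Calvez, J.~Garnier and F.~Patout, Asymptotic analysis of a quantitative genetics model with nonlinear integral operator, \emph{J. \'Ec. polytech. Math.} 6 (2019), 537--579.
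\bibitem{CHMT} V.~Calvez, B.~Henry, S.~M\'el\'eard and V.~C. Tran, Dynamics of lineages in adaptation to a gradual environmental change, \emph{Ann. H. Lebesgue} 5 (2022), 729--777.
\bibitem{CLP} V.~Calvez, T.~Lepoutre and D.~Poyato, Ergodicity of the Fisher infinitesimal model with quadratic selection, \emph{Nonlinear Anal.} 238 (2024), 113392.
\bibitem{CPS} V.~Calvez, D.~Poyato and F.~Santambrogio, Uniform contractivity of the Fisher infinitesimal model with strongly convex selection, \emph{Anal. PDE} 18 (2025), 1835--1874.
\bibitem{FM} S.~Figueroa Iglesias and S.~Mirrahimi, Selection and mutation in a shifting and fluctuating environment, \emph{Commun. Math. Sci.} 19 (2021); arXiv:2103.07317.
\bibitem{FT} A.~Frouvelle and C.~Taing, On the Fisher infinitesimal model without variability, arXiv:2307.12735.
\bibitem{G+} J.~Garnier, O.~Cotto, E.~Bouin, T.~Bourgeron, T.~Lepoutre, O.~Ronce and V.~Calvez, Adaptation of a quantitative trait to a changing environment: new analytical insights on the asexual and infinitesimal sexual models, \emph{Theor. Popul. Biol.} 152 (2023); arXiv:2206.13248.
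\bibitem{GHM} J.~Guerand, M.~Hillairet and S.~Mirrahimi, A moment-based approach for the analysis of the infinitesimal model in the regime of small variance, arXiv:2309.09567.
\bibitem{HM} M.~Hillairet and S.~Mirrahimi, Analysis of the steady solutions of the Fisher's infinitesimal model; a Hilbertian approach, arXiv:2603.01983.
\bibitem{LS} R.~Lande and S.~Shannon, The role of genetic variation in adaptation and population persistence in a changing environment, \emph{Evolution} 50 (1996), 434--437.
\bibitem{LL} M.~Lynch and R.~Lande, Evolution and extinction in response to environmental change, in \emph{Biotic Interactions and Global Change}, Sinauer, 1993, 234--250.
\bibitem{OK} M.~M. Osmond and C.~A. Klausmeier, An evolutionary tipping point in a changing environment, \emph{Evolution} 71 (2017), 2930--2941.
\bibitem{P} F.~Patout, The Cauchy problem for the infinitesimal model in the regime of small variance, \emph{Anal. PDE} 16 (2023).
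\bibitem{R} G.~Raoul, Exponential convergence to a steady-state for a population genetics model with sexual reproduction and selection, arXiv:2104.06089.
\end{thebibliography}

\end{document}
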